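\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\limU}{\lim\nolimits_{\mathcal U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{\bf A Ridge-Regularised Jackknifed Anderson-Rubin Test with Many Controls and Any Number of Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
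\maketitle

\begin{abstract}
We study the ridge-regularised jackknifed Anderson-Rubin test in heteroskedastic instrumental variable regressions where the number of controls may be proportional to the sample size. We construct a critical value that gives exact asymptotic size whether the number of instruments is fixed, diverges, or exceeds the number of observations. It suffices that the errors have $2+\delta$ moments, that no observation dominates the statistic, and that the leverage of the controls is bounded below one half. The closest earlier result requires vanishing leverage and more than twelve moments. The main step is a consistent variance estimator that is invariant to the coefficients on the controls and exists when leave-three-out estimators do not. Both design conditions are sharp: no consistent variance estimator exists if an observation dominates, or in certain designs whose leverage tends to one half. At that boundary there are also designs in which every asymptotically similar level-$\alpha$ test has worst-case power at most $4\alpha$.
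\end{abstract}

\section{Introduction}

Applications with many instrumental variables (IVs) tend to have many controls as well. Judges, for example, are randomly assigned only within court-by-period cells, and each cell needs a dummy. The controls can then use up a fixed fraction of the degrees of freedom, while the number of IVs may be anything from one to several times the sample size. This paper provides an \citet[henceforth AR]{AR} test for that situation.

Our starting point is the ridge-regularised jackknifed AR (RJAR) test of \citet[henceforth DKM]{DKM}, which extends the tests of \citet{CMS} and \citet{MS22} to more IVs than observations. DKM prove that their statistic is asymptotically standard normal if the errors have four moments, the rank of the IVs diverges, and the squared off-diagonal entries of the ridge projection sum to at least a constant multiple of that rank. They assume that the errors are independent after the controls have been partialled out, so their theorem does not account for the dependence that this operation creates.

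Other work extends the scope of such tests in two directions. The first allows many controls but needs fewer regressors than observations. \citet{MS24} recentre the jackknifed AR statistic for this purpose. \citet[henceforth AS]{AS} estimate the variance of a quadratic form by leaving three observations out, and \citet{KMWZ} extend this method to clustered data.

The second direction allows any number of IVs. \citet[henceforth LWZ]{LWZ} give a bootstrap version of the RJAR test that is valid whether the limit law is normal, weighted chi-squared, or a convolution of the two. They require the maximal leverage of the controls to vanish, so the number of controls must be $o(n)$. Table \ref{tab} summarises these results.

Our contribution is twofold. First, Theorem \ref{thm:main} covers any number of IVs and proportionally many controls at the same time. It needs only $2+\delta$ moments, and its assumptions are implied by those of DKM and by those of LWZ. The difficulty is the variance of the statistic. It involves products of error variances, whereas we observe only residuals that may be strongly correlated. We show that such correlation can bias a plug-in estimator only through a sparse set of pairs of observations, and that the contribution of any such set can be estimated separately. Second, Theorem \ref{thm:sharp} shows that our conditions on the design are sharp. In particular, the bound of one half on the leverage, familiar as a sufficient condition for inverting a certain matrix, is a threshold for the inference problem itself.

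\begin{table}[t]
\footnotesize\centering
\caption{Heteroskedasticity-robust quadratic-form tests with many IVs.}\label{tab}
\begin{tabular}{llll}
\toprule
 & Number of IVs & Controls & Limit laws\\
\midrule
DKM & diverging, may exceed $n$ & not modelled & normal\\
\citet{MS24} & diverging, $k_n+l_n<n$ & many & normal\\
AS & $k_n+l_n<n$ & $l_n\asymp n$ allowed & normal, weighted $\chi^2$\\
LWZ & any & $h_n\to0$ & both, and convolutions\\
\midrule
This paper & any & $\limsup h_n<1/2$ & both, and convolutions\\
\bottomrule
\multicolumn{4}{l}{\emph{Notes}: there are $k_n$ IVs and $l_n$ controls, and $h_n$ is the maximal leverage of the controls.}
\end{tabular}
\end{table}

We write $[n]=\{1,\dots,n\}$, $\iota_i$ for the $i$th unit vector, $\circ$ for the entrywise product, and $|B|$ for the entrywise absolute value. The diagonal of $B$ is the vector $\diag(B)$, and $\Diag(v)$ is the diagonal matrix built from $v$. A matrix is \emph{hollow} if its diagonal is zero. The spectral norm, Frobenius norm and largest absolute row sum are $\|B\|_\op$, $\|B\|_F$ and $\|B\|_\infty$, and $\langle B_1,B_2\rangle=\tr(B_1'B_2)$. We also use the \emph{matching norm}
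\[
\|B\|_\sharp:=\max_{\pi}\sum_{a=1}^n|B_{a\pi(a)}|,
\]
where $\pi$ ranges over the permutations of $[n]$.

Section \ref{sec:model} sets out the model. Section \ref{sec:test} defines the test, states the results, and relates them to earlier work. Section \ref{sec:conc} concludes. The proofs are in the Supplementary Material.

\section{Model}\label{sec:model}

The structural equation is
\begin{equation}
y=X\beta+W\Gamma+\eps,
\end{equation}
where $y$ is $n\times1$, $X$ is an $n\times g$ matrix of endogenous variables, and $W$ is an $n\times l_n$ matrix of controls. There is also an $n\times k_n$ matrix of IVs, $\tilde Z$. Both $W$ and $\tilde Z$ are non-random, and $\Gamma$ is unrestricted. Our size results assume nothing about $X$, so identification may be arbitrarily weak. We test
\[
H_0:\beta=\beta_0\quad\text{against}\quad H_1:\beta\ne\beta_0 .
\]

Let $M$ be the orthogonal projection onto the orthogonal complement of the columns of $W$, and put
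\[
Z:=M\tilde Z,\qquad e:=M(y-X\beta_0),\qquad h_n:=\max_i(1-M_{ii}).
\]
Under $H_0$ we have $e=M\eps$. We write $s_i=\E[\eps_i^2]$, $s=(s_1,\dots,s_n)'$ and $\Sigma=\Diag(s)$. The design and the error distributions may change with $n$. Our limit results therefore hold uniformly over all error distributions that satisfy Assumption \ref{as:err} below with given constants.

\section{The RJAR test with many controls}\label{sec:test}

\subsection{Definition of the test}

Let $P:=Z(Z'Z+\gamma_nI_{k_n})^{-1}Z'$, where $\gamma_n\ge0$ is any function of the design. For $\gamma_n=0$, $P$ is the orthogonal projection onto the columns of $Z$.

Let $\J$ be the orthogonal projection, for the Frobenius inner product, of the symmetric matrices onto the hollow ones that satisfy $B=MBM$. Put $K:=M\circ M$. When $N:=K^{-1}$ exists,
\begin{equation}\label{eq:J}
\J(B)=MBM-M\Diag\big(N\diag(MBM)\big)M .
\end{equation}
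This is the recentring used by \citet{CSW} and \citet{MS24}. Define
\[
A:=\frac{\J(P)}{\|\J(P)\|_F},\qquad Q:=e'Ae,\qquad w_i:=\sum_jA_{ij}^2,\qquad \tau_n:=\max_iw_i,
\]
and $L_n:=1+\log(1/\tau_n)$. Under $H_0$, $Q=\sum_{i\ne j}A_{ij}\eps_i\eps_j$ has mean zero and variance
\[
\Phi:=2s'(A\circ A)s .
\]

We first estimate $\Phi$. For a pair $p=(i,j)\in[n]^2$, let
\[
E_p:=\tfrac12(\iota_i\iota_j'+\iota_j\iota_i'),\qquad H_p:=\J(E_p),\qquad q_p:=e'H_pe .
\]
Thus $q_p$ is the product $e_ie_j$, recentred to have mean zero under $H_0$. For an array $t=(t_{pr})$ indexed by two pairs, put
\begin{align}
R(t)&:=A\circ A-\sum_{p,r}t_{pr}\,H_p\circ H_r,\notag\\
\hat\Phi(t)&:=\sum_{p,r}t_{pr}\,q_pq_r+2\sum_{i,j}\big(NR(t)N\big)_{ij}\,q_{(i,j)}^2 .\label{eq:Phihat}
\end{align}
The first sum in \eqref{eq:Phihat} is unbiased for $\Phi-2s'R(t)s$. The second is a plug-in estimator of the remainder, and its bias is at most a multiple of $h_n\|R(t)\|_\sharp$ (Lemma \ref{lem:bias}).

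To keep the variance of $\hat\Phi(t)$ small, $t$ must be neither large nor concentrated. Let $\omega_i(t)$ be the sum of $|t_{pr}|$ over all $(p,r)$ that have $i$ among their four indices. We call $t$ \emph{admissible} if
\[
\sum_i\omega_i(t)\le L_n\qquad\text{and}\qquad\max_i\omega_i(t)\le L_n\tau_n .
\]
Let $t_n^*$ minimise $\|R(t)\|_\sharp$ over the admissible arrays. This is a linear programme that involves only the design. The statistic is
\[
RJAR:=Q\big/\hat\Phi(t)^{1/2},
\]
set to zero if $\hat\Phi(t)\le0$. Without controls, $M=I_n$, and $t=0$ gives exactly the statistic of DKM.

We next estimate the distribution of $Q$. Write $A=\sum_ja_jv_jv_j'$ with orthonormal eigenvectors $v_j$, and put
\[
U:=\sum_{j:\,|a_j|>1/L_n}|a_j|^{1/2}v_jv_j',\qquad S:=\sum_j\operatorname{sign}(a_j)v_jv_j',\qquad\hat s:=N(e\circ e).
\]
The vector $\hat s$ is the unbiased estimator of $s$ due to \citet{HRK}. Let $\hat\Psi$ be $U\Diag(\hat s)U$ with its negative eigenvalues set to zero. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_n$ be the eigenvalues of $\hat\Psi^{1/2}S\hat\Psi^{1/2}$, and let $\hat I:=\{j:|\hat\lambda_j|>L_n^{-1/2}\}$. Finally, let $\hat F$ be the distribution function, given the data, of
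\begin{equation}\label{eq:ref}
\sum_{j\in\hat I}\hat\lambda_j(\xi_j^2-1)+\Big(\hat\Phi(t)-2\sum_{j\in\hat I}\hat\lambda_j^2\Big)_+^{1/2}\xi_0,
\end{equation}
where $\xi_0,\dots,\xi_n$ are independent standard normal variables, independent of the data.

\begin{definition}\label{def}
The test rejects $H_0$ at level $\alpha\in(0,1)$ when $\hat F(Q)>1-\alpha$. Unless stated otherwise, it uses $t=t_n^*$.
\end{definition}

The test depends on the outcome only through $e$, so it is invariant to $\Gamma$.

\subsection{Asymptotic properties of the test}

\begin{assumption}\label{as:err}
The errors $\eps_1,\dots,\eps_n$ are independent with mean zero. There are constants $\delta,c_0,C_0>0$ such that $s_i\ge c_0$ and $\E|\eps_i|^{2+\delta}\le C_0$ for all $i$ and $n$.
\end{assumption}

\begin{assumption}\label{as:K}
$K$ is invertible, and $\|K^{-1}\|_\infty\le\kappa$ for a constant $\kappa$.
\end{assumption}

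\begin{assumption}\label{as:tau}
$\J(P)\ne0$ and $\tau_n\to0$.
\end{assumption}

Assumption \ref{as:K} concerns only the controls. It is the condition that \citet{CJN} use for inference on a fixed number of regression coefficients. Assumption \ref{as:tau} says that each observation accounts for a vanishing share of the variance of $Q$. It imposes no rate, and it does not require $k_n\to\infty$.

\subsubsection{Sufficient conditions for Assumptions \ref{as:K} and \ref{as:tau}}

\begin{proposition}\label{prop:suff}
\leavevmode
\begin{enumerate}
\item If $h_n\le h<1/2$, then Assumption \ref{as:K} holds with $\kappa=[(1-h)(1-2h)]^{-1}$.
\item Under Assumption \ref{as:K}, $\tau_n\le\|A\|_\op^2\le(1+\kappa)^2/\|\J(P)\|_F^2$.
\item Under Assumption \ref{as:K}, suppose that $\tilde Z$ has independent standard normal entries. Then $\tau_n+\|A\circ A\|_\sharp=O_p(n^{-1/2})$ for every sequence $k_n\ge1$ and every non-random sequence $\gamma_n>0$.
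\item Let $\Xi$ be the off-diagonal part of $P-M\Diag(\diag P)M$. Under Assumption \ref{as:K}, Assumption \ref{as:tau} holds if
\begin{equation}\label{eq:LWZ}
\frac{\max_i\sum_j\Xi_{ij}^2}{\|\Xi\|_F^2}\to0\qquad\text{and}\qquad\frac{\max_iP_{ii}^2\,\sum_j(1-M_{jj})^2}{\|\Xi\|_F^2}\to0 .
\end{equation}
\end{enumerate}
\end{proposition}

Part 1 is known \citep{CJN}. It covers, for instance, fixed effects for groups of three or more observations. Parts 2 and 4 are used in Section \ref{sec:lit} to compare our assumptions with those of DKM and LWZ.

\subsubsection{Size and power}

The following deterministic result is the core of the paper.

\begin{proposition}\label{prop:LP}
Under Assumptions \ref{as:K} and \ref{as:tau}, $\|R(t_n^*)\|_\sharp\to0$.
\end{proposition}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:err}--\ref{as:tau} and $H_0$ hold. Let $t=t_n^*$, or let $t$ be any sequence of admissible arrays with $h_n\|R(t)\|_\sharp\to0$. Then:
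\begin{enumerate}
\item For a constant $C$ that depends only on $\delta,c_0,C_0$ and $\kappa$,
\[
\E|\hat\Phi(t)-\Phi|\le C\big(h_n\|R(t)\|_\sharp+L_n\tau_n^{\delta/(16+2\delta)}\big)\to0 .
\]
\item $\sup_x|\hat F(x)-\Pb(Q\le x)|\overset{p}{\to}0$.
\item $RJAR\overset{d}{\to}\mathcal N[0,1]$ if and only if $\|A\|_\op\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under the conditions of Theorem \ref{thm:main}, the rejection probability of the test in Definition \ref{def} converges to $\alpha$.
\end{corollary}

Since $\|R(0)\|_\sharp=\|A\circ A\|_\sharp\le1$, the closed-form choice $t=0$ is valid whenever $h_n\to0$ or $\|A\circ A\|_\sharp\to0$. The linear programme is needed only if the leverage does not vanish and a fixed share of the weight $A\circ A$ lies on a matching. That can happen when both the IVs and the controls are dummies for small groups.

\begin{proposition}\label{prop:power}
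Let Assumptions \ref{as:K} and \ref{as:tau} hold, and let $t$ be as in Theorem \ref{thm:main}. Put
\[
\mu:=M\,\E[X](\beta-\beta_0),\qquad\nu:=\eps+(X-\E[X])(\beta-\beta_0).
\]
If $\nu$ satisfies Assumption \ref{as:err} and $L_n^3\|\mu\|_\infty\to0$, then $\sup_x|\hat F(x)-\Pb(\nu'A\nu\le x)|\overset{p}{\to}0$. If also $\mu'A\mu/(1+\|A\mu\|_2)\to\infty$, the rejection probability tends to one.
\end{proposition}

Against such alternatives, the $p$-value of the test is asymptotically the same as that of the infeasible test that knows the distribution of $\nu'A\nu$.

\subsubsection{Sharpness of the conditions on the design}

Let $\mathcal P_n$ be the set of null distributions with non-random $X$, arbitrary $\Gamma$, and independent centred Gaussian errors with variances in $[1/2,3/2]$. An estimator or test may be any function of the data, possibly randomised. We call an estimator $\tilde\Phi$ \emph{consistent} if $\tilde\Phi-\Phi\overset{p}{\to}0$ along every sequence in $\mathcal P_n$. We call a test \emph{asymptotically similar} if its rejection probability tends to $\alpha$ along every such sequence.

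\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For any sequence of designs with $\tau_n\not\to0$, no estimator of $\Phi$ is consistent.
\item There is a sequence of designs with $h_n\to1/2$, $\|A\|_\op\to0$ and $\|\J(P)\|_F^2=\rank(Z)/2\to\infty$, in which no estimator of $\Phi$ is consistent.
\item There is a sequence of designs with $h_n\to1/2$, $\tau_n\to0$, a single IV, and $X=Z$, with the following property. For every asymptotically similar test and every fixed $\beta\ne\beta_0$, under standard normal errors,
\[
\limsup_n\,\inf_\Gamma\,\Pb(\text{reject }H_0)\le4\alpha .
\]
\end{enumerate}
\end{theorem}

By part 1, Assumption \ref{as:tau} is necessary for the first conclusion of Theorem \ref{thm:main}. By part 2, the condition $\limsup h_n<1/2$ cannot be relaxed to $\limsup h_n\le1/2$, even in the normal regime studied by DKM. Part 3 shows that, at this boundary, exact size can be incompatible with useful power whatever statistic is used.

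\subsection{Closest alternatives in the literature}\label{sec:lit}

Without controls, Assumptions 2 and 3 of DKM say that $\rank(Z)\to\infty$ and that $\|\J(P)\|_F^2/\rank(Z)$ is bounded away from zero. By Proposition \ref{prop:suff}, they imply $\|A\|_\op\to0$. Theorem 1 of DKM is therefore a special case of the third part of our Theorem \ref{thm:main}. When $\Phi$ is known, the role of $\|A\|_\op\to0$ in the central limit theorem is classical \citep{dJ}.

The statistic of LWZ is a multiple of $Q$. Their Assumption 1 requires $h_n\to0$ and $2q$ moments for some $q>6$. It also requires the first ratio in \eqref{eq:LWZ} to be $o(n^{-3/q})$, and it implies the second condition in \eqref{eq:LWZ}. Hence it implies our Assumptions \ref{as:err}--\ref{as:tau}, and under it $t=0$ suffices. Even with the closed-form estimator, we thus lower their moment condition, remove the factor $n^{3/q}$, and drop the second condition in \eqref{eq:LWZ}.

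The leave-three-out estimator of AS requires the matrix $[\tilde Z,W]$ to keep full column rank after any three rows are deleted. If this condition fails for some triples, they use an upward-biased replacement. Their method does not allow $k_n+l_n\ge n$, and it can be conservative with fixed effects for groups of three; our test covers both cases. On the other hand, it allows leverage above one half, so the two sets of conditions are not nested. This does not contradict Theorem \ref{thm:sharp}. The estimator of AS is not invariant to $\Gamma$, while our lower bounds concern procedures that work for all $\Gamma$.

Splitting a quadratic form into a few chi-squared terms and a normal remainder, as in \eqref{eq:ref}, follows \citet{KSS}. Weighted chi-squared reference laws with estimated weights are also used by AS and \citet{LMTW}.

\section{Conclusion}\label{sec:conc}

The RJAR test can be given exact asymptotic size for any number of IVs, with proportionally many controls and $2+\delta$ moments, up to a sharp leverage threshold of one half. Some questions remain. The programme for $t_n^*$ has $n^4$ unknowns, and our proof gives no rate for its value, although that value can be computed for a given design. Assumption \ref{as:K} is sharp in terms of leverage, but we do not claim that it is necessary design by design. Finally, the thresholds based on $L_n$ were chosen for the asymptotic argument, and we have not studied their finite-sample performance.

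\newpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proofs}

The constant $C$ may change from line to line and depends only on $\delta,c_0,C_0$ and $\kappa$. Lemmas \ref{lem:bias} and \ref{lem:conc} bound the bias and the fluctuation of $\hat\Phi(t)$, and Lemma \ref{lem:eig} deals with the estimated eigenvalues. These three lemmas are stated under Assumptions \ref{as:err}--\ref{as:tau} and $H_0$. Lemma \ref{lem:fact} shows that, along any matching, $A$ can be approximated by a product of sparse matrices. It is the main input for Proposition \ref{prop:LP}.

Put $\|B\|_\flat:=\|B\circ B\|_\sharp^{1/2}$. This is a norm, and it is invariant under transposition. A matrix has \emph{degree at most} $D$ if each row and each column has at most $D$ non-zero entries.

Let $m_i:=M\iota_i$. The matrix $K$ is symmetric and non-negative, with row sums $M_{ii}\le1$. Row $i$ of $I_n-K$ has absolute sum $(1-M_{ii})(1+2M_{ii})\le3(1-M_{ii})$. By symmetry, $\|N\|_\op\le\kappa$. For $p=(i,j)$, put $d_p:=N(m_i\circ m_j)$. Then
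\begin{equation}\label{eq:Hp}
H_p=M\big(E_p-\Diag(d_p)\big)M,\qquad q_p=e_ie_j-\sum_c(d_p)_ce_c^2,
\end{equation}
and
\begin{equation}\label{eq:dp}
\|H_p\|_F\le1,\qquad|d_p|\le\tfrac12|N|K(\iota_i+\iota_j),\qquad\|d_p\|_1\le\kappa .
\end{equation}
For hollow symmetric matrices $B_1$ and $B_2$,
\begin{equation}\label{eq:cov}
\E[(\eps'B_1\eps)(\eps'B_2\eps)]=2s'(B_1\circ B_2)s=2\tr(B_1\Sigma B_2\Sigma).
\end{equation}

For $\Lambda\ge1$, let $\bar\eps_i$ be $\eps_i\mathbf 1\{|\eps_i|\le\Lambda\}$ minus its mean. Then $|\bar\eps_i|\le2\Lambda$ and $\|\eps_i-\bar\eps_i\|_{L^2}\le C\Lambda^{-\delta/2}$. The variables $\eps_i\eps_j-\bar\eps_i\bar\eps_j$, $i<j$, are orthogonal. Hence, for hollow symmetric $B$,
\begin{equation}\label{eq:trunc}
\|\eps'B\eps-\bar\eps'B\bar\eps\|_{L^2}\le C\Lambda^{-\delta/2}\|B\|_F .
\end{equation}

\subsection{Lemmas}

\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}
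\item[(i)] $\|xy'\|_\sharp\le\|x\|_2\|y\|_2$, \ $\|B_1\circ B_2\|_\sharp\le\|B_1\|_\flat\|B_2\|_\flat$, \ and $\|\diag B\|_2\le\|B\|_\flat\le\|B\|_F$.
\item[(ii)] $|\langle B,T\rangle|\le\|B\|_\sharp\|T\|_\infty$ for symmetric $T$.
\item[(iii)] If $Y$ has degree at most $D$ and the columns of $B_2$ have norm at most one, then
\[
\|B_1YB_2\|_\flat^2\le D\sum_{i,j}Y_{ij}^2\|B_1\iota_i\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions and the Cauchy--Schwarz inequality. For (ii), $|T|/\|T\|_\infty$ is doubly substochastic. By Birkhoff's theorem it is dominated entrywise by a convex combination of permutation matrices. For (iii), the Cauchy--Schwarz inequality over the support of $Y$ gives $(B_1YB_2)_{ab}^2\le D\sum_{i,j}(B_1)_{ai}^2Y_{ij}^2$. Set $b=\pi(a)$ and sum over $a$.
\end{proof}

\begin{lemma}\label{lem:bias}
For every array $t$, $|\E\hat\Phi(t)-\Phi|\le Ch_n\|R(t)\|_\sharp$.
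\end{lemma}

\begin{proof}
Let $\Omega:=M\Sigma M$, so that $\diag\Omega=Ks$. By \eqref{eq:Hp} and \eqref{eq:cov}, for $p=(i,j)$ we have $\E[q_p^2]=\Omega_{ii}\Omega_{jj}+\Delta_{ij}$, where
\[
\Delta_{ij}:=\Omega_{ij}^2-4d_p'(\Omega\iota_i\circ\Omega\iota_j)+2d_p'(\Omega\circ\Omega)d_p .
\]
The first sum in \eqref{eq:Phihat} has mean $\Phi-2s'R(t)s$ by \eqref{eq:cov}. Since $NKs=s$, it follows that
\begin{equation}\label{eq:bias}
\E\hat\Phi(t)-\Phi=2\langle R(t),N\Delta N\rangle .
\end{equation}

The matrix $\Delta$ is symmetric, and
\[
|\Delta_{ij}|\le\Omega_{ij}^2+C\|\Omega\iota_i\circ\Omega\iota_j\|_2^2+C\|m_i\circ m_j\|_2^2 .
\]
Let $B$ be $M$ or $\Omega$. Then $\|B\|_\op\le C$. Because $\|(I_n-M)\iota_i\|_2^2\le h_n$, we also have $\sum_{j\ne i}B_{ij}^2\le Ch_n$. Therefore
\[
\sum_{j\ne i}\|B\iota_i\circ B\iota_j\|_2^2\le B_{ii}^2\sum_{j\ne i}B_{ij}^2+\sum_{c\ne i}B_{ic}^2\|B\iota_c\|_2^2\le Ch_n .
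\]
Thus $\|\Delta\|_\infty\le C$, and the off-diagonal part of $\Delta$ has absolute row sums at most $Ch_n$. As $\|N-I_n\|_\infty\le3\kappa h_n$, the same is true of the off-diagonal part of $N\Delta N$. Since $R(t)$ is hollow, the claim follows from \eqref{eq:bias} and Lemma \ref{lem:norm}(ii).
\end{proof}

\begin{lemma}\label{lem:conc}
Let $t$ be admissible. Then $\hat\Phi(t)=\sum_{p,r}\tilde t_{pr}q_pq_r$ for an array $\tilde t$ with $\|\omega(\tilde t)\|_1\le CL_n$ and $\|\omega(\tilde t)\|_\infty\le CL_n\tau_n$. Moreover,
\[
\E|\hat\Phi(t)-\E\hat\Phi(t)|\le CL_n\tau_n^{\delta/(16+2\delta)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Hp} and \eqref{eq:dp}, for $p=(i,j)$,
\[
\|H_p\iota_a\|_2^2\le2\|E_pm_a\|_2^2+2\|d_p\circ m_a\|_2^2\le\big(T(\iota_i+\iota_j)\big)_a,\qquad T:=K+\kappa K|N|K .
\]
The matrix $T$ is symmetric and non-negative, with row sums at most $1+\kappa^2$. The $a$th absolute row sum of $H_p\circ H_r$ is at most $(\|H_p\iota_a\|_2^2+\|H_r\iota_a\|_2^2)/2$. Hence the vector of absolute row sums of $R(t)$ is at most $w+2T\omega(t)$. By \eqref{eq:Phihat},
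\[
\omega(\tilde t)\le\omega(t)+4\kappa|N|\big(w+2T\omega(t)\big).
\]
Since $\|w\|_1=1$ and $\|w\|_\infty=\tau_n$, the first claim follows.

Write $\tilde\omega=\omega(\tilde t)$, and regard $\hat\Phi(t)$ as a polynomial $f(\eps)$. By \eqref{eq:cov}, \eqref{eq:trunc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ftrunc}
\E|f(\eps)-f(\bar\eps)|\le CL_n\Lambda^{-\delta/2}.
\end{equation}
Each $H_p$ is hollow, so $f$ has degree at most two in each variable. If $x$ is a centred variable with $|x|\le2\Lambda$, then
\[
\Var[c_1x+c_2x^2]\le8\Lambda^2(c_1^2+c_2^2\E[x^2])\le8\Lambda^2\E[(c_1+2c_2x)^2].
\]
The Efron--Stein inequality therefore gives $\Var[f(\bar\eps)]\le8\Lambda^2\E\|\nabla f(\bar\eps)\|_2^2$.

Let $\bar e=M\bar\eps$ and $\bar q_p=\bar\eps'H_p\bar\eps$. Then $\nabla f(\bar\eps)=Mz$, where
\[
z=2\sum_{p,r}(\tilde t_{pr}+\tilde t_{rp})\,\bar q_r\,(E_p\bar e-d_p\circ\bar e).
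\]
Hoeffding's inequality gives $\|\bar e_a\|_{L^6}\le C\Lambda$, so $\|\bar q_r\bar e_a\|_{L^2}\le C\Lambda^3$ by \eqref{eq:Hp} and \eqref{eq:dp}. Using \eqref{eq:dp} again, $\|z_a\|_{L^2}\le C\Lambda^3(\tilde\omega+|N|K\tilde\omega)_a$. Hence
\[
\Var[f(\bar\eps)]\le C\Lambda^8\|\tilde\omega\|_2^2\le C\Lambda^8L_n^2\tau_n .
\]
Combine this with \eqref{eq:ftrunc} and take $\Lambda=\tau_n^{-1/(8+\delta)}$.
\end{proof}

\begin{lemma}\label{lem:eig}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$. With probability tending to one, $\max_j|\hat\lambda_j-\lambda_j|\le C/L_n$.
\end{lemma}

\begin{proof}
For any vector $v$, the matrix $M\Diag(Nv)M$ has diagonal $v$. So $v'(\hat s-\eps\circ\eps)$ is a quadratic form in $\eps$ whose matrix is hollow and has Frobenius norm at most $\kappa\|v\|_2$. Let $\check x_i$ be $\eps_i^2\mathbf 1\{|\eps_i|>\Lambda\}$ minus its mean, and put $x:=\hat s-s-\check x$. Then $\E[xx']\preceq C\Lambda^2I_n$ and $\E|\check x_i|\le C\Lambda^{-\delta}$.

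Since $U^2\preceq L_nA^2$, we have $(U^2)_{ii}\le L_nw_i$. Thus
\begin{align*}
\E\|U\Diag(x)U\|_F^2&=\E[x'(U^2\circ U^2)x]\le C\Lambda^2L_n^2\tau_n,\\
\E\|U\Diag(\check x)U\|_F&\le\sum_i(U^2)_{ii}\,\E|\check x_i|\le CL_n\Lambda^{-\delta}.
\end{align*}
Take $\Lambda=\tau_n^{-1/4}$ and put $\Psi:=U\Sigma U$. Projection onto the positive semidefinite cone is a contraction in Frobenius norm, so
\begin{equation}\label{eq:Psi}
\|\hat\Psi-\Psi\|_F=o_p(L_n^{-2}).
\end{equation}
It follows that $\|\hat\Psi^{1/2}-\Psi^{1/2}\|_\op\le\|\hat\Psi-\Psi\|_\op^{1/2}=o_p(1/L_n)$, while $\|\Psi\|_\op\le C$. The matrix $\Psi^{1/2}S\Psi^{1/2}$ has the same eigenvalues as $\Sigma^{1/2}USU\Sigma^{1/2}$, and $\|A-USU\|_\op\le1/L_n$. Two applications of Weyl's inequality complete the proof.
\end{proof}

The last lemma is proved by passing to an ultraproduct, a device familiar from the theory of graph limits \citep[e.g.,][]{ES}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and write $\limU$ for the limit of a bounded sequence along it.

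For $\theta\ge0$, let $M^\theta$ and $N^\theta$ be obtained from $M$ and $N$ by setting to zero all entries of modulus less than $\theta$. Put $m_i^\theta:=M^\theta\iota_i$. For $\theta>0$, $M^\theta$ has degree at most $\theta^{-2}$ and $N^\theta$ has degree at most $\kappa/\theta$.

Call a sequence $Y=(Y_n)$ of $n\times n$ matrices \emph{thin} if there is a constant $D$ such that, for all $n$, $Y_n$ has degree at most $D$, $\|Y_n\|_F\le D$, and all entries of $Y_n$ have modulus at most $D\tau_n^{1/2}$. Thin sequences form a linear space. For fixed $\theta>0$, this space is preserved by multiplication by $M^\theta$ on either side.

\begin{lemma}\label{lem:fact}
For every $\eta>0$ there is a thin sequence of symmetric matrices $Y$ with
\[
\limsup_{\theta\downarrow0}\ \limU\|M^\theta YM^\theta-A\|_\flat\le\eta .
\]
\end{lemma}

\begin{proof}
Give the sequences of matrices that are bounded in Frobenius norm the inner product $(B_1,B_2):=\limU\langle B_1,B_2\rangle$. Factor out the null sequences and complete, to obtain a Hilbert space $\mathcal H$ with norm $\|\cdot\|$. Left and right multiplication by $M$ are orthogonal projections on $\mathcal H$, and both fix $A$. Let $\mathcal H_0$ be the closure of the thin sequences, and let $A_0$ be the projection of $A$ onto $\mathcal H_0$. Define self-adjoint contractions $\mathcal L$ and $\mathcal R$ on $\mathcal H_0$ by
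\[
(\mathcal LY,T)=(MY,T),\qquad(\mathcal RY,T)=(YM,T)\qquad(Y,T\in\mathcal H_0).
\]

\emph{Step 1: $\mathcal L$ and $\mathcal R$ commute.} Let $Y$ and $T$ be thin with constant $D$. Working column by column,
\[
\|M^\theta Y\|_F\le D^{1/2}\|Y\|_F,\qquad|\langle(M-M^\theta)Y,T\rangle|\le\theta D\|Y\|_F\|T\|_F .
\]
Hence $M^\theta Y\to\mathcal LY$ weakly in $\mathcal H_0$ as $\theta\downarrow0$. Likewise $YM^\theta\to\mathcal RY$ weakly. Now
\[
(YM^\theta,\mathcal LT)=(YM^\theta,MT)=(MY,TM^\theta)=(\mathcal LY,TM^\theta).
\]
Letting $\theta\downarrow0$ gives $(\mathcal RY,\mathcal LT)=(\mathcal LY,\mathcal RT)$. By density, $\mathcal L\mathcal R=\mathcal R\mathcal L$.

\emph{Step 2: $A_0$ lies in the closure of the range of $\mathcal L\mathcal R$.} If $\mathcal LY=0$, then $\|MY\|^2=(\mathcal LY,Y)=0$, and so $(A_0,Y)=(A,Y)=(A,MY)=0$. Thus $A_0\perp\ker\mathcal L$, and in the same way $A_0\perp\ker\mathcal R$.

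Suppose that $\mathcal L\mathcal RY=0$, and write $Y=Y_0+Y_1$ with $Y_0\in\ker\mathcal L$ and $Y_1\perp\ker\mathcal L$. By Step 1, $\mathcal RY_1$ belongs both to $\ker\mathcal L$ and to its orthogonal complement, so $\mathcal RY_1=0$. Hence $A_0\perp\ker(\mathcal L\mathcal R)$. Since $\mathcal L\mathcal R$ is self-adjoint, the claim follows.

We can therefore choose a thin $Y$ with $\|\mathcal L\mathcal RY-A_0\|\le\eta$. Transposition is an isometry that fixes $A_0$ and exchanges $\mathcal L$ with $\mathcal R$. Replacing $Y$ by $(Y+Y')/2$, we may assume that $Y$ is symmetric. Let $D$ be its constant.

\emph{Step 3: return to matrices.} The function $\psi(\theta):=\limU\sum_{i,j}Y_{ij}^2\|m_i^\theta\|_2^2$ is bounded and non-increasing. So $\rho(\theta):=\psi(0+)-\psi(\theta)$ tends to zero as $\theta\downarrow0$. For $0<\theta_1,\theta_2\le\theta$,
\[
M^{\theta_1}YM^{\theta_2}-M^\theta YM^\theta=(M^{\theta_1}-M^\theta)YM^{\theta_2}+M^\theta Y(M^{\theta_2}-M^\theta).
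\]
Apply Lemma \ref{lem:norm}(iii) to the first term and to the transpose of the second. Since $\|m_i^{\theta_1}-m_i^\theta\|_2^2=\|m_i^{\theta_1}\|_2^2-\|m_i^\theta\|_2^2$, and similarly for $\theta_2$, we obtain
\begin{equation}\label{eq:cauchy}
\limU\|M^{\theta_1}YM^{\theta_2}-M^\theta YM^\theta\|_\flat\le2\big(D\rho(\theta)\big)^{1/2}.
\end{equation}

Fix $\theta$ and put $B:=M^\theta YM^\theta-A$. For each $n$, choose a permutation that attains $\|B\|_\flat$. Let $T$ agree with $B$ on the graph of that permutation and be zero elsewhere. Then $T$ is thin, and $\|T\|^2=(B,T)=\limU\|B\|_\flat^2$. By the weak convergence in Step 1,
\[
\lim_{\theta_2\downarrow0}\lim_{\theta_1\downarrow0}(M^{\theta_1}YM^{\theta_2},T)=(\mathcal L\mathcal RY,T).
\]
As $T$ is supported on a permutation, $|\langle B_1,T\rangle|\le\|B_1\|_\flat\|T\|_F$ for every $B_1$. Together with \eqref{eq:cauchy} and $(A,T)=(A_0,T)$, this yields
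\[
\|T\|^2\le(\mathcal L\mathcal RY-A_0,T)+2\big(D\rho(\theta)\big)^{1/2}\|T\| .
\]
Hence $\limU\|B\|_\flat\le\eta+2(D\rho(\theta))^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:suff}}

\emph{Part 1.} We have $K_{ii}-\sum_{j\ne i}K_{ij}=M_{ii}(2M_{ii}-1)\ge(1-h)(1-2h)$. Looking at the largest coordinate of a vector $x$ gives $\|Kx\|_\infty\ge(1-h)(1-2h)\|x\|_\infty$.

\emph{Part 2.} Clearly $w_i=\|A\iota_i\|_2^2\le\|A\|_\op^2$. Since $0\preceq P\preceq I_n$, equation \eqref{eq:J} gives $\|\J(P)\|_\op\le1+\kappa$.

\emph{Part 3.} Let $n_0:=\rank(M)\ge\tr K\ge n/\kappa$. Let $B$ be $P-(\tr P/n_0)M$, scaled to have unit Frobenius norm. This is possible almost surely once $n_0\ge2$. Since $\J(M)=0$, $A$ is a positive multiple of $\J(B)$.

The matrix $B$ has trace zero, and its law is invariant under rotations of the range of $M$. If $\xi$ is standard normal on that range, then $\E[(\xi'B\xi)^4\mid B]\le60$ and $\E\|\xi\|_2^8\ge n_0^4$. Hence $\E[(x'Bx)^4]\le60\|x\|_2^8/n_0^4$ for every fixed $x$ in the range of $M$. By polarisation, $\E[B_{ij}^4]\le Cn^{-4}$.

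Both $\max_i\sum_jB_{ij}^2$ and $\|B\circ B\|_\sharp$ are at most $(n\sum_{i,j}B_{ij}^4)^{1/2}=O_p(n^{-1/2})$. Moreover, $\|\J(B)-B\|_F\le\kappa\|\diag B\|_2=O_p(n^{-1/4})$. So $\|A-B\|_F=O_p(n^{-1/4})$, and the claim follows from the triangle inequality.

\emph{Part 4.} With $v=\diag P$, the matrix $\J(P)-\Xi$ is the off-diagonal part of $M\Diag(v-Nv)M$. Its Frobenius norm is at most
\[
\|N(K-I_n)v\|_2\le3\kappa\|v\|_\infty\Big(\sum_j(1-M_{jj})^2\Big)^{1/2}=o(\|\Xi\|_F).
\]
The first condition in \eqref{eq:LWZ} now gives $\tau_n\to0$. \qed

\subsection{Proof of Proposition \ref{prop:LP}}

It suffices to show that $\limU\|R(t_n^*)\|_\sharp=0$ for every free ultrafilter $\mathcal U$. Fix $\eta\in(0,1)$ and take $Y$ from Lemma \ref{lem:fact}, with constant $D$. For $p=(i,j)$ write $Y_p=Y_{ij}$, and let $\mathcal G$ be the support of $Y$. Constants denoted by $C_D$ may depend on $D$, and those denoted by $C_{D,\theta}$ may also depend on $\theta$.

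\emph{Step 1: sparse versions of $H_p$.} For $\theta\ge0$ define
\begin{align*}
H_p^\theta&:=M^\theta\big\{E_p-\Diag\big(N^\theta(m_i^\theta\circ m_j^\theta)\big)\big\}M^\theta,\\
\bar H_p^\theta&:=|M^\theta|\big\{E_p+\Diag\big(|N^\theta|\,|m_i^\theta\circ m_j^\theta|\big)\big\}|M^\theta| .
\end{align*}
Then $H_p^0=H_p$. With $\bar H_p:=\bar H_p^0$,
\begin{equation}\label{eq:entries}
(\bar H_p)_{ab}=\tfrac12|M_{ai}M_{bj}|+\tfrac12|M_{aj}M_{bi}|+\sum_{c,d}|M_{ac}M_{bc}|\,|N_{cd}|\,|M_{di}M_{dj}| .
\end{equation}
Thresholding deletes those products in \eqref{eq:entries} that have a factor smaller than $\theta$. Hence, entrywise and for $0\le\theta_1\le\theta$,
\[
|H_p^\theta|\le\bar H_p^\theta\le\bar H_p,\qquad|H_p^{\theta_1}-H_p^\theta|\le\bar H_p^{\theta_1}-\bar H_p^\theta .
\]
We have $\sum_c|M_{ac}M_{bc}|\le1$ and $\sum_{(i,j)\in\mathcal G}|M_{ai}M_{bj}|\le D$. With Lemma \ref{lem:norm}(i), equation \eqref{eq:entries} therefore gives
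\begin{equation}\label{eq:three}
\|\bar H_p\|_\sharp\le1+\kappa,\qquad\sum_{p\in\mathcal G}(\bar H_p)_{ab}\le(1+\kappa)D,\qquad(\bar H_p-\bar H_p^\theta)_{ab}\le C\theta .
\end{equation}

Next write
\[
\bar H_p^\theta=\tfrac12\big(|m_i^\theta||m_j^\theta|'+|m_j^\theta||m_i^\theta|'\big)+\sum_cx_c^\theta(x_c^\theta)',\qquad x_c^\theta:=\big(|N^\theta|\,|m_i^\theta\circ m_j^\theta|\big)_c^{1/2}\,|m_c^\theta| .
\]
Put $\phi_p(\theta):=\|m_i^\theta\|_2^2+\|m_j^\theta\|_2^2+\sum_c\|x_c^\theta\|_2^2\le2+\kappa$. The vectors $|m_i^\theta|$, $|m_j^\theta|$ and $x_c^\theta$ increase entrywise as $\theta$ decreases. For vectors $0\le x\le y$ we have $\|y-x\|_2^2\le\|y\|_2^2-\|x\|_2^2$. By Lemma \ref{lem:norm}(i) and the Cauchy--Schwarz inequality in $c$,
\begin{equation}\label{eq:phi}
\|\bar H_p^{\theta_1}-\bar H_p^\theta\|_\sharp\le C\big(\phi_p(\theta_1)-\phi_p(\theta)\big)^{1/2}.
\end{equation}

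\emph{Step 2: an admissible array.} Fix $\theta>0$. Join $a,b\in[n]$ by an edge if $M^\theta_{ab}\ne0$ or $N^\theta_{ab}\ne0$. The degrees in this graph are at most $\theta^{-2}+\kappa/\theta$. Call $p$ and $r$ \emph{close} if some index of $p$ is within distance six of some index of $r$. Define
\[
t_{pr}:=Y_pY_r\,\mathbf 1\{p\text{ and }r\text{ are close}\}.
\]
Each index belongs to at most $2D$ pairs in $\mathcal G$, and each pair is close to at most $C_{D,\theta}$ pairs in $\mathcal G$. As $Y$ is thin,
\[
\sum_i\omega_i(t)\le C_{D,\theta},\qquad\max_i\omega_i(t)\le C_{D,\theta}\,\tau_n .
\]
Since $L_n\to\infty$, the array $t$ is admissible for all large $n$.

\emph{Step 3: the remainder.} For $u\ge0$ put $\Upsilon_u:=\sum_{p,r}t_{pr}H_p^u\circ H_r^u$. For $0<\theta_1\le\theta$,
\begin{equation}\label{eq:split}
R(t)=(A\circ A-\Upsilon_\theta)+(\Upsilon_\theta-\Upsilon_{\theta_1})+(\Upsilon_{\theta_1}-\Upsilon_0).
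\end{equation}

Consider the first term. Row $a$ of $H_p^\theta$ vanishes unless $a$ is within distance three of an index of $p$. So $H_p^\theta\circ H_r^\theta=0$ unless $p$ and $r$ are close. Hence $\Upsilon_\theta=\tilde A\circ\tilde A$, where
\[
\tilde A:=\sum_pY_pH_p^\theta=M^\theta YM^\theta-M^\theta\Diag\big(N^\theta\diag(M^\theta YM^\theta)\big)M^\theta .
\]
Let $\zeta:=\|M^\theta YM^\theta-A\|_\flat$. Because $A$ is hollow, $\|\diag(M^\theta YM^\theta)\|_2\le\zeta$. Since $\|N^\theta\|_\op\le\kappa$, Lemma \ref{lem:norm}(iii) gives $\|\tilde A-A\|_\flat\le(1+\kappa)\zeta$. By Lemma \ref{lem:norm}(i),
\[
\|A\circ A-\Upsilon_\theta\|_\sharp\le C(\zeta+\zeta^2).
\]

For the second term in \eqref{eq:split}, we have entrywise
\[
|\Upsilon_\theta-\Upsilon_{\theta_1}|\le2\Big(\sum_p|Y_p|(\bar H_p^{\theta_1}-\bar H_p^\theta)\Big)\circ\Big(\sum_r|Y_r|\bar H_r\Big).
\]
If $0\le T_p\le\bar H_p$ entrywise, the Cauchy--Schwarz inequality and the second bound in \eqref{eq:three} give
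\[
\Big\|\sum_p|Y_p|T_p\Big\|_\flat^2\le(1+\kappa)D\sum_pY_p^2\|T_p\|_\sharp .
\]
Apply this to both factors. Using \eqref{eq:three}, \eqref{eq:phi} and the Cauchy--Schwarz inequality once more,
\[
\limU\|\Upsilon_\theta-\Upsilon_{\theta_1}\|_\sharp\le C_D\big(\phi(\theta_1)-\phi(\theta)\big)^{1/4},\qquad\phi(u):=\limU\sum_pY_p^2\phi_p(u).
\]
The function $\phi$ is bounded and non-increasing.

For the third term, the first and third bounds in \eqref{eq:three} give
\[
\|\Upsilon_{\theta_1}-\Upsilon_0\|_\sharp\le C\theta_1\sum_{p,r}|t_{pr}|\le C_{D,\theta}\,\theta_1 .
\]

Take the limit along $\mathcal U$ in \eqref{eq:split}, and then let $\theta_1\downarrow0$. Since $t$ is admissible for large $n$,
\[
\limU\|R(t_n^*)\|_\sharp\le C\limU(\zeta+\zeta^2)+C_D\big(\phi(0+)-\phi(\theta)\big)^{1/4}.
\]
Now let $\theta\downarrow0$. By Lemma \ref{lem:fact}, the left-hand side is at most $2C\eta$. As $\eta$ is arbitrary, it is zero. \qed

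\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

Part 1 follows from Lemmas \ref{lem:bias} and \ref{lem:conc} and Proposition \ref{prop:LP}. For the other parts we use three known results.
\begin{enumerate}
\item[(a)] Let a multilinear quadratic form in independent standardised variables have unit variance. Suppose that the third absolute moments are at most $b$, and that the squared coefficients of the terms containing any one variable sum to at most $\tau$. Replacing the variables by standard normal ones changes the distribution function by at most $Cb^{1/3}\tau^{1/16}$ \citep[Theorem 2.1]{MOO}.
\item[(b)] If $f\ne0$ is a polynomial of degree at most two in independent standard normal variables, then $\Pb(|f|\le u\|f\|_{L^2})\le Cu^{1/2}$ for all $u>0$ \citep{CW}.
\item[(c)] The Wasserstein distance $W_1$ between a sum of independent centred variables $x_j$ and a centred normal variable with the same variance is at most $\sum_j\E|x_j|^3/\sum_j\E[x_j^2]$ \citep{Go}.
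\end{enumerate}

Let $F^*$ be the distribution function of $Q^*:=\sum_j\lambda_j(\xi_j^2-1)$. This is the law of $Q$ when the errors are Gaussian with variances $s_i$. Its variance is $2\sum_j\lambda_j^2=\Phi\in[2c_0^2,C]$. By (b), $F^*$ is H\"older continuous uniformly in $n$. Hence convergence to $F^*$ in $W_1$ implies convergence in the supremum norm.

Fix a large $\Lambda$, so that the variances of the $\bar\eps_i$ are at least $c_0/2$. By \eqref{eq:trunc}, $Q$ is within $C\Lambda^{-\delta/2}$ of $\bar\eps'A\bar\eps$ in $L^2$. The same bound holds for their Gaussian counterparts, because the standard deviations of $\eps_i$ and $\bar\eps_i$ differ by at most $C\Lambda^{-\delta/2}$. By (a), the distribution function of $\bar\eps'A\bar\eps$ is uniformly within $C\Lambda\tau_n^{1/16}$ of that of its Gaussian counterpart. Letting $n\to\infty$ and then $\Lambda\to\infty$, and using the H\"older continuity of $F^*$, we obtain
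\begin{equation}\label{eq:inv}
\sup_x|\Pb(Q\le x)-F^*(x)|\to0 .
\end{equation}

On the event in Lemma \ref{lem:eig}, and for large $n$, we have $|\lambda_j|\ge L_n^{-1/2}/2$ for $j\in\hat I$. Hence $|\hat I|\le CL_n$, and
\[
\sum_{j\in\hat I}(\hat\lambda_j-\lambda_j)^2\le C/L_n,\qquad\max_{j\notin\hat I}|\lambda_j|\le2L_n^{-1/2}.
\]
The first bound shows that the first term of \eqref{eq:ref} approaches $\sum_{j\in\hat I}\lambda_j(\xi_j^2-1)$ in $L^2$, given the data. With part 1, it also shows that the variance of the second term of \eqref{eq:ref} equals $2\sum_{j\notin\hat I}\lambda_j^2+o_p(1)$. By the second bound and (c), $\sum_{j\notin\hat I}\lambda_j(\xi_j^2-1)$ is within $CL_n^{-1/2}$ in $W_1$ of a normal variable with variance $2\sum_{j\notin\hat I}\lambda_j^2$. Therefore $W_1(\hat F,F^*)\overset{p}{\to}0$, and so $\sup_x|\hat F(x)-F^*(x)|\overset{p}{\to}0$. With \eqref{eq:inv}, this proves part 2.

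By part 1 and \eqref{eq:inv}, $RJAR$ is asymptotically standard normal if and only if $Q^*/\Phi^{1/2}$ is. Note that $c_0\|A\|_\op\le\max_j|\lambda_j|\le C\|A\|_\op$. If $\|A\|_\op\to0$, normality follows from (c). Conversely, every moment of $Q^*/\Phi^{1/2}$ is bounded in $n$. Asymptotic normality therefore forces its fourth cumulant, $48\sum_j\lambda_j^4/\Phi^2$, to tend to zero, and so $\|A\|_\op\to0$. This proves part 3.

Finally, $F^*$ is continuous, so \eqref{eq:inv} implies that $F^*(Q)$ is asymptotically uniform on $[0,1]$. Since $\hat F(Q)-F^*(Q)\overset{p}{\to}0$, the corollary follows. \qed

\subsection{Proof of Proposition \ref{prop:power}}

We have $e=\mu+M\nu$. Mark with a superscript $0$ the quantities computed from $M\nu$ in place of $e$. By \eqref{eq:Hp} and \eqref{eq:dp}, $\|q_p-q_p^0\|_{L^2}\le C\|\mu\|_\infty$ for large $n$. Likewise $\E|\hat s_i-\hat s_i^0|\le C\|\mu\|_\infty$. By the first claim of Lemma \ref{lem:conc} and the bound $\tr U^2\le L_n$,
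\[
\E|\hat\Phi(t)-\hat\Phi^0(t)|+\E\|\hat\Psi-\hat\Psi^0\|_F\le CL_n\|\mu\|_\infty=o(L_n^{-2}).
\]
So the consistency of $\hat\Phi(t)$ and equation \eqref{eq:Psi} continue to hold, with $s_i$ now the variance of $\nu_i$. The proof of part 2 of Theorem \ref{thm:main} used nothing else about the estimators, so the first claim follows. The second follows from
\[
Q=\mu'A\mu+2\mu'A\nu+\nu'A\nu=\mu'A\mu+O_p(1+\|A\mu\|_2).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the following standard fact. If the Kullback--Leibler divergences $KL(\Pb_n\|\tilde\Pb_n)$ are bounded, then events whose $\tilde\Pb_n$-probability tends to zero also have $\Pb_n$-probability tending to zero.

\emph{Part 1.} Start from unit variances, for which $\Phi=2$. Raise to $3/2$ the variance of one observation with $w_i=\tau_n$. Then $\Phi=2+2\tau_n$, and the divergence between the two distributions is a constant. No estimator can be consistent under both unless $\tau_n\to0$.

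\emph{A construction for parts 2 and 3.} Take an integer $\ell\ge2$ and finitely many vectors $f_c\in\mathbb R^d$ with $\sum_cf_cf_c'=I_d$. Each index $c$ labels a cell made of $\ell$ pairs of observations. Consider the vectors whose entries sum to zero within each pair, and also sum to zero over the first members of the pairs in each cell. Let $P_0$ be the orthogonal projection onto this subspace.

Let $\Theta$ be the $n\times d$ matrix whose row is $\ell^{-1/2}f_c'$ for first members in cell $c$, and zero for second members. Then $\Theta'\Theta=I_d$ and $P_0\Theta=0$. Choose $W$ such that $M=P_0+\Theta\Theta'$. Then $h_n=1/2+1/(2\ell)$. We set $\gamma_n=0$ and let $\ell\to\infty$.

For numbers $x_c$, let $D_x$ be the diagonal matrix with entry $x_c$ for first members and $-x_c$ for second members in cell $c$. Since $MD_xP_0=0$,
\begin{equation}\label{eq:Dx}
MD_xM=\Theta\Big(\sum_cx_cf_cf_c'\Big)\Theta' .
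\end{equation}
Taking all $x_c=1$ shows that $\J(\Theta\Theta')=0$. Now let $|x_c|\le1/2$ and $\Sigma=I_n+D_x$. By \eqref{eq:Dx}, $P_0\eps$ has a law that does not depend on $x$, and it is independent of
\[
\Theta'\eps\sim\mathcal N[0,\Omega_x],\qquad\Omega_x:=I_d+\sum_cx_cf_cf_c' .
\]

Take $X=MX$, and draw $W\Gamma$ from $\mathcal N[0,n^4(I_n-M)]$ independently of $\eps$. The data are equivalent to the pair $(e,\,W\Gamma+(I_n-M)\eps)$. Its law is within $Cn^{-3/2}$ in total variation of the law of $(e,W\Gamma)$, uniformly in $x$ and $\beta$. Consistency and asymptotic similarity are uniform properties, so they survive averaging over $\Gamma$ and $x$. We may therefore assume that the estimator or test is a randomised function of $\Theta'e$.

\emph{Part 2.} Let $d=2\ell$, with orthonormal basis $u_1,v_1,\dots,u_\ell,v_\ell$. The vectors $f_c$ are
\[
\frac{u_i\pm v_j}{2\sqrt\ell}\quad(i,j\in[\ell])\qquad\text{and}\qquad\frac{u_i\pm v_i}{2}\quad(i\in[\ell]).
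\]
Each of the two families contributes $I_d/2$ to $\sum_cf_cf_c'$. Let the IVs be $\Theta u_1,\dots,\Theta u_\ell$, and put $J:=\sum_i(u_iu_i'-v_iv_i')$. Then $P=\Theta(I_d+J)\Theta'/2$. Since $f_c'Jf_c=0$ for all $c$, the matrix $\Theta J\Theta'$ is hollow, so $\J(P)=\Theta J\Theta'/2$. Hence
\[
\|\J(P)\|_F^2=\ell/2,\qquad\|A\|_\op=(2\ell)^{-1/2},\qquad\Phi=\ell^{-1}\tr\big((J\Omega_x)^2\big).
\]

Take numbers $a_i^+,a_i^-,z_i\in[-1/8,1/8]$ with $\sum_ia_i^+=\sum_ia_i^-=0$. Set $x_c=2(a_i^++a_j^-)$ on the first family and $x_c=\pm2z_i$ on the second. Then $|x_c|\le1/2$, and $\Omega_x$ is block diagonal with blocks
\[
\begin{pmatrix}1+a_i^+&z_i\\z_i&1+a_i^-\end{pmatrix}.
\]
Consequently $\Phi=\ell^{-1}\sum_i\{(1+a_i^+)^2+(1+a_i^-)^2-2z_i^2\}$.

Let $\varphi_1,\dots,\varphi_\ell$ be independent and uniform on $[0,2\pi]$. Put $\rho=1/16$ and $\bar a:=\ell^{-1}\sum_i\rho\cos\varphi_i$. Consider two priors:
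\begin{align*}
\text{(I)}\quad&a_i^+=-a_i^-=\rho\cos\varphi_i-\bar a,\qquad z_i=\rho\sin\varphi_i;\\
\text{(II)}\quad&a_i^+=a_i^-=\rho\cos\varphi_i-\bar a,\qquad z_i=0 .
\end{align*}
By the law of large numbers, $\Phi\overset{p}{\to}2$ under (I) and $\Phi\overset{p}{\to}2+\rho^2$ under (II).

Suppose for a moment that $\bar a$ is replaced by zero in the blocks. The $\ell$ two-dimensional components of $\Theta'e$ are then independent. At the point $r(\cos\vartheta,\sin\vartheta)$, each has characteristic function
\[
\E\exp\{-r^2(1+\rho\cos(\varphi_1-2\vartheta))/2\}\ \text{ under (I)},\qquad\E\exp\{-r^2(1+\rho\cos\varphi_1)/2\}\ \text{ under (II)}.
\]
These are equal, so the two modified priors give the same law $\Pb_0$ for $\Theta'e$.

Restoring $\bar a$ changes the covariance matrix by $\bar aJ$ or by $\bar aI_d$, and all the covariance matrices involved have eigenvalues in $[1/2,3/2]$. By convexity, the divergence of $\Pb_0$ from the law of $\Theta'e$ under either prior is at most $C\ell\,\E[\bar a^2]\le C$. Under $\Pb_0$, a consistent estimator would thus converge in probability both to $2$ and to $2+\rho^2$. This is a contradiction.

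\emph{Part 3.} Let $d=2$, $f_1=(1,0)'$, $f_2=(0,1)'$ and $X=Z=\Theta(1,1)'$. Then
\[
A=2^{-1/2}\,\Theta(f_1f_2'+f_2f_1')\Theta',\qquad\tau_n=1/(2\ell),
\]
and
\[
\Theta'e\sim\mathcal N\big[(\beta-\beta_0)(1,1)',\ \Diag(1+x_1,1+x_2)\big].
\]
This law does not depend on $\ell$. By the reduction above, an asymptotically similar test gives a sequence of functions $\chi_\ell:\mathbb R^2\to[0,1]$ of $\Theta'e$. Every weak-$*$ limit point $\chi$ of this sequence has expectation $\alpha$ under the null for all $x\in[-1/2,1/2]^2$.

In this family of null distributions, the two squared coordinates form a complete statistic. The average of $\chi$ over the four sign changes of the coordinates therefore equals $\alpha$ almost everywhere. Hence $\chi\le4\alpha$ almost everywhere. For each fixed $\beta$, the power averaged over $\Gamma$ has upper limit at most $4\alpha$, and so does its infimum over $\Gamma$. \qed

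\end{document}
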